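# Undecidable word problems in free idempotent generated semigroups with free or metabelian maximal subgroups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let E be the biordered set of idempotents of a semigroup. A pair e, f ∈ E is *basic* if {e,f} ∩ {ef,fe} ≠ ∅. The *free idempotent generated semigroup* IG(E) has generators E and relations e·f = ef for all basic pairs. When E comes from a band B (a semigroup of idempotents), we write IG(B).

### Previous results

Dolinka, Gray and Ruškuc [DGR] constructed a finite band B such that IG(B) has undecidable word problem although its maximal subgroups have decidable word problem. Their method needs a maximal subgroup with undecidable subgroup membership problem. They use F × F, with F a non-abelian free group. (A parenthetical remark in the introduction of [D2] describes the subgroups in this example as free or trivial. By [DGR, Theorem 5.3], the non-trivial ones are F × F.) They also realised every finitely generated subgroup of a finitely presented group G as a Schützenberger group, using G as a maximal subgroup.

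Yang, Dolinka and Gould [YDG] translated the word problem for finite E into a constraint problem over the maximal subgroups. They proved it decidable when the subgroups in non-maximal 𝒟-classes are finite. Dolinka [D1] showed that the constraints are cosets, and deduced decidability under Howson-type and coset intersection hypotheses on direct products of maximal subgroups. He also proved that every Schützenberger group is a quotient of a subgroup of a maximal subgroup.

### New results

We show that undecidability already occurs with free or metabelian maximal subgroups, for which subgroup membership is decidable. Let F₂ be the free group of rank two. A group is *recursively presented* if it has a presentation on generators x₁, x₂, … with a recursively enumerable set of relators. It need not be finitely generated.

**Theorem A.** *Let G be F₂, or any finitely presented group containing F₂. There is a finite band B with five 𝒟-classes such that:*

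1. *the maximal subgroups of IG(B) are isomorphic to G in two regular 𝒟-classes and trivial in the other three;*
2. *IG(B) has undecidable word problem;*
3. *every recursively presented group is a Schützenberger group of IG(B).*

*Conversely, for any finite E, every Schützenberger group of IG(E) is recursively presented.*

Thus a single band, with all maximal subgroups F₂ or trivial, realises every Schützenberger group that can occur for a finite biordered set.

**Theorem B.** *There is a finite band B such that IG(B) has undecidable word problem, and all ℋ-classes of IG(B) are singletons except in one regular 𝒟-class, where they are finitely presented metabelian groups.*

In Theorem B, every finite direct product of maximal subgroups and Schützenberger groups has decidable subgroup membership problem, by Romanovskii's theorem [Ro]. For the proof we show that coset intersection is undecidable in a finitely presented metabelian group. Dong [Do] proved this problem decidable for finitely generated abelian-by-cyclic groups and recorded the metabelian case as open.

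The next theorem identifies the group-theoretic property that governs decidability, addressing [DGR, Question 2]. For an isomorphism-closed class 𝒞 of finitely presented groups, consider two problems. In both, membership in 𝒞 is a promise on the input.

- **WP(𝒞).** Given a finite E such that all maximal subgroups of IG(E) lie in 𝒞, and two words over E, decide whether they are equal in IG(E).
- **DC(𝒞).** Given a finite presentation of G ∈ 𝒞, finite generating sets of H, K ≤ G, and g ∈ G, decide whether g ∈ HK.

**Theorem C.**

1. *If 𝒞 contains the trivial group and is closed under finite direct products, then WP(𝒞) and DC(𝒞) effectively reduce to each other.*
2. *For a finitely presented group G, the following are equivalent.*
   - *(a) IG(B) has decidable word problem for every finite band B such that the maximal subgroups of IG(B) are isomorphic to G in one regular 𝒟-class and trivial in the others.*
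   - *(b) For every fixed pair of finitely generated subgroups H, K ≤ G, it is decidable whether given g, g′ ∈ G satisfy g′ ∈ HgK.*

Free groups satisfy (b), since they have decidable rational subset membership by Benois' theorem. So for G = F₂, the number two in Theorem A(1) is least possible.

**Corollary D.** *Let 𝒞 be a class of finitely presented groups, each of which is virtually polycyclic or contains F₂. The following are equivalent.*

- *IG(E) has decidable word problem whenever E is finite and all non-trivial maximal subgroups of IG(E) lie in 𝒞.*
- *Every member of 𝒞 is virtually polycyclic.*

This applies to every class of hyperbolic groups and, by the theorems of Tits and Mal'cev, to every class of finitely presented groups linear over ℤ.

The decidability directions of Theorem C and Corollary D follow readily from [YDG, D1] and known group theory. The converse directions are new. Like Theorems A and B, they rest on Theorem 3.1, which shows that arbitrary finitely generated subgroups of direct products can be imposed as the constraints of [YDG, D1].

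## 2. Quoted results

### Regular 𝒟-classes over a band

Let D = I × J be a 𝒟-class of a finite band B, with a base point (1,1). Each u ∈ B whose 𝒟-class is above or equal to D acts on I and J, by u(i,j) = (ui,j) and (i,j)u = (i,ju).

**Fact 1** ([GR, Theorem 5], [DGR, Section 4], specialised to bands). *The regular 𝒟-classes of IG(B) are the subsemigroups D̄ generated by the 𝒟-classes D of B. The semigroup D̄ is I × G_D × J with product*

$$(i,g,j)(k,h,l)=(i,\;g f_{kj}^{-1}h,\;l),$$

*and the generator (i,j) is $(i,f_{ij},j)$. The group G_D has generators $f_{ij}$ and relations $f_{1j}=f_{i1}=1$, together with the following for each u as above:*

$$f_{ij}^{-1}f_{i,ju}=f_{kj}^{-1}f_{k,ju}\qquad(ui=i,\ uk=k),\tag{1}$$

$$f_{ij}^{-1}f_{il}=f_{ui,j}^{-1}f_{ui,l}\qquad(ju=j,\ lu=l).\tag{2}$$

For any k with uk = k and any l with lu = l, it follows that in IG(B)

$$(i,g,j)\,u=(i,\;g f_{kj}^{-1}f_{k,ju},\;ju),\qquad u\,(i,g,j)=(ui,\;f_{ui,l}f_{il}^{-1}g,\;j).\tag{3}$$

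Indeed, (k,j) is a right identity for (i,g,j), and (k,j)·u = (k,ju) is a defining relation. The second formula is dual.

### The equality criterion

**Fact 2** ([YDG, Theorems 3.4, 4.3, 5.2], [D1, Section 3], [DGR, Theorem 3.10]). *Given a finite E, one can compute finite presentations of the maximal subgroups of IG(E). One can also rewrite any word as a product*

$$(i_1,a_1,j_1)\cdots(i_m,a_m,j_m)$$

*of regular elements in Rees coordinates, in which no product of two or more consecutive factors is regular. The sequence of 𝒟-classes in any such factorisation depends only on the element. Let G₁, …, Gₘ be their maximal subgroups.*

*A second such product, with the same 𝒟-classes and factors $(i'_k,b_k,j'_k)$, equals the first if and only if $i_1=i'_1$, $j_m=j'_m$, and there are $(\alpha_k,\beta_k)\in C_k$ for 1 ≤ k < m with*

$$b_k=\beta_{k-1}^{-1}a_k\alpha_k\quad(1\le k\le m),\qquad\text{where }\beta_0=\alpha_m=1.\tag{4}$$

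*Here $C_k$ is empty or a right coset of a finitely generated subgroup of $G_k\times G_{k+1}$. It depends only on E, the two 𝒟-classes and the indices $j_k,i_{k+1},j'_k,i'_{k+1}$. From these data one can decide whether it is empty, and otherwise compute subgroup generators and a coset representative.*

The cited papers use the opposite group in the second coordinate of $C_k$. We have inverted that coordinate.

## 3. A realisation theorem

**Theorem 3.1.** *Let G₁, …, Gₙ be finitely presented groups. For each ordered pair s ≠ t, let $W_{st}\le G_s\times G_t$ be a finitely generated subgroup. From these data one can effectively construct a finite band B, with 𝒟-classes L, T, D₁, …, Dₙ, {0}, such that the following hold in IG(B).*

1. *The maximal subgroups corresponding to L, T and {0} are trivial. A maximal subgroup of $\bar D_s$ is effectively identified with $G_s$.*
2. *Let $s_1,\dots,s_m$ satisfy $s_k\ne s_{k+1}$, and let $a_k,b_k\in G_{s_k}$. Then $a_1\cdots a_m=b_1\cdots b_m$ if and only if (4) has a solution with $(\alpha_k,\beta_k)\in W_{s_ks_{k+1}}$.*

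Encoding a presentation by a left zero band is an idea of Dolinka and Ruškuc [DR]. The arrangement of 𝒟-classes, and the shifting argument in §3.3, follow [DGR]. The new feature is that the left zero band acts differently on the different $D_s$. An extra column d stops the elements that encode group relations from creating unwanted relations between the groups.

### 3.1. The band

By Tietze transformations, choose for each $G_s$ a finite presentation on an alphabet $A_s$ in which every relation has the form ab = c. Take the alphabets pairwise disjoint, and put

$$A=\{1\}\sqcup A_1\sqcup\dots\sqcup A_n,\qquad \hat A=A\sqcup\{d\}.$$

Let $v_s:\hat A\to G_s$ evaluate the letters of $A_s$ and send all other letters to the identity. After adding generators, we may assume that $W_{st}$ is generated by

$$\{(v_s(a)^{-1},v_t(b)):(a,b)\in X_{st}\}\quad\text{for some }X_{st}\subseteq A_s\times A_t.$$

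All of this is effective: add letters for the identity, for inverses, and for prefixes of the relevant words.

Let $\Delta_s\subseteq\hat A\times A\times A$ consist of the following triples:

- (a,b,c), for each defining relation ab = c of $G_s$;
- (a,1,a) and (1,a,a), for a ∈ A;
- (a,1,1), for $a\in\hat A\setminus A_s$.

Then $v_s$ induces an isomorphism

$$\langle\hat A\mid ab=c\ \text{ for }(a,b,c)\in\Delta_s\rangle\cong G_s.\tag{5}$$

Let L be the set of formal symbols in the table below. The table also defines maps p: L → A and $q_k:L\to\hat A$ for 1 ≤ k ≤ n.

| e ∈ L | range | p(e) | $q_s(e)$ | $q_k(e)$ for k ≠ s |
|---|---|---|---|---|
| [s;a,b,c] | $(a,b,c)\in\Delta_s$ | b | a | d |
| [s,t;a,b]⁺ | $(a,b)\in X_{st}$ | a | b | d |
| [s,t;a,b]⁻ | $(a,b)\in X_{st}$ | 1 | 1 | d |

For each t, let $R_t$ be the partition of L into the following blocks:

- for each c ∈ A, the block [c] of all symbols [t;a,b,c];
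- the pairs {[s,t;a,b]⁺, [s,t;a,b]⁻};
- singletons, for all remaining elements.

Write $r_t(e)$ for the block containing e. Inspection of the table gives the key property:

> **(∗)** Suppose s ≠ t, and e, e′ are distinct elements of one block of $R_t$. Then either $q_s(e)=q_s(e')=d$, or {e,e′} = {[s,t;a,b]⁺, [s,t;a,b]⁻} for some $(a,b)\in X_{st}$.

Let $T=\{u_{ab}:a,b\in A\}$. Make U = L ⊔ T a band by setting, for e, e′ ∈ L,

$$ee'=e,\qquad e\,u_{ab}=u_{p(e),b},\qquad u_{ab}\,e=u_{ab},\qquad u_{ab}u_{a'b'}=u_{ab'}.$$

Put $I_s=A\sqcup R_s$ and $J=\hat A\sqcup\{\infty\}$. For each s, let U act on the left of $I_s$ and on the right of J by $u_{ab}i=a$, $ju_{ab}=b$, and

$$ei=\begin{cases}p(e)&i\in A,\\ r_s(e)&i\in R_s,\end{cases}\qquad je=\begin{cases}j&j\ne\infty,\\ q_s(e)&j=\infty.\end{cases}$$

These are actions, because elements of L preserve the two parts of $I_s$, are constant on each part, and retract J onto Â.

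Let $D_s$ be a copy of the rectangular band $I_s\times J$, and put

$$B=U\sqcup D_1\sqcup\dots\sqcup D_n\sqcup\{0\}.$$

On $D_s$, define u(i,j) = (ui,j) and (i,j)u = (i,ju) using the s-th actions. Let 0 be a zero, and let $D_sD_t=\{0\}$ for s ≠ t.

Each $U\cup D_s$ is associative by the action laws. A triple product not contained in one of these sets is 0 under both bracketings. So B is a band, and its 𝒟-classes are ordered by $L>T>D_s>\{0\}$, with the $D_s$ pairwise incomparable.

### 3.2. The maximal subgroups

We apply Fact 1. The classes L and {0} have one column, so their groups are trivial. Some e ∈ L has p(e) = 1. For the class T, relation (2) with this e and j = 1 gives $f_{il}=1$ for all i, l.

Now consider $D_t$, with base point (1,1). Elements of $T\cup D_t$ act by constant maps and give only trivial relations.

For e ∈ L, the relations (2) are equivalent to $f_{il}=f_{ei,l}$ for $l\in\hat A$. Together, they say that $f_{al}=1$ for a ∈ A, and that $y_l:=f_{rl}$ is independent of $r\in R_t$.

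Put $x_a=f_{a\infty}$ for a ∈ A and $z_r=f_{r\infty}$ for $r\in R_t$. The remaining relations are $x_1=y_1=1$ and the non-trivial instances of (1), which are

$$z_{r_t(e)}=y_{q_t(e)}\,x_{p(e)}\qquad(e\in L).$$

We examine these block by block.

- The symbols [t;a,b,c] give $z_{[c]}=y_ax_b$. The triples (a,1,a) and (1,a,a) yield $z_{[a]}=y_a=x_a$. After these identifications, we have exactly the presentation (5) of $G_t$.
- A block r = {[s,t;a,b]⁺, [s,t;a,b]⁻} gives $z_r=y_dx_a$ and $z_r=y_d$. Since $a\notin A_t$, we already have $x_a=1$. So these relations only eliminate $z_r$.
- A remaining singleton block r only eliminates $z_r$.

Thus the group is $G_t$. Adding a superscript to indicate the class, we have

$$f^t_{al}=1,\qquad f^t_{rl}=v_t(l),\qquad f^t_{a\infty}=v_t(a)\qquad(a\in A,\ r\in R_t,\ l\in\hat A).\tag{6}$$

Identify $g\in G_t$ with $(1,g,1)\in\bar D_t$. This is effective, since $v_t(a)$ is represented by the word (1,1)(a,∞)(1,1) and its inverse by (1,∞)(a,1). This proves part 1.

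For $x=(i,g,j)\in\bar D_s$ and e ∈ L, formulas (3) and (6) give

$$
\begin{aligned}
xu_{ab}&=(i,\;g(f^s_{aj})^{-1},\;b),& u_{ab}x&=(a,\;(f^s_{ib})^{-1}g,\;j),\\
xe&=\begin{cases}x&j\ne\infty,\\ (i,\;g\,v_s(p(e))^{-1},\;q_s(e))&j=\infty,\end{cases}& ex&=(ei,\;g,\;j).
\end{aligned}\tag{7}
$$

### 3.3. Types and shifts

Define the *type* of a word over B∖{0} as follows. Delete its letters from U, replace each letter from $D_s$ by s, and collapse consecutive repetitions.

The members of a basic pair lie in comparable 𝒟-classes, and their product lies in the lower one. Hence the defining relations preserve both the absence of 0 and the type. By Fact 1 and (3), a non-zero element is regular exactly when its type has length at most one, and the elements of type (s) form $\bar D_s$.

Fix a type $(s_1,\dots,s_m)$ with m ≥ 1. A *shift* on $\bar D_{s_1}\times\dots\times\bar D_{s_m}$ is a move

$$(\dots,xu,\,y,\dots)\longleftrightarrow(\dots,x,\,uy,\dots),$$

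where u ∈ U, $x\in\bar D_{s_k}$ and $y\in\bar D_{s_{k+1}}$.

**Lemma 3.2.** *Two tuples with the same product in IG(B) are connected by shifts.*

*Proof.* A word of the given type can be cut as $w_1\cdots w_m$ with $w_k$ of type $(s_k)$, and each cutting determines a tuple. Two cuttings of one word differ by moving letters of U across cuts, so their tuples are connected by shifts.

Suppose the word contains a basic pair ef. If a cut separates e from f, then one of them lies in U, because the $D_s$ are incomparable. Move that letter across the cut. Now ef lies in one factor, and replacing it by its product gives a cutting of the new word with the same tuple. The lemma follows by induction on the length of a derivation. ∎

### 3.4. Proof of Theorem 3.1(2)

Formula (4) defines a right action of the group $\mathcal W=\prod_kW_{s_ks_{k+1}}$ on $\prod_kG_{s_k}$. We must show that two tuples have the same product exactly when they lie in one orbit.

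**Tuples in one orbit have the same product.** Let $(a,b)\in X_{st}$, $g\in G_s$ and $h\in G_t$. Let r be the block {[s,t;a,b]⁺, [s,t;a,b]⁻}, and put

$$x=(1,g,\infty)\in\bar D_s,\qquad y=(r,h,1)\in\bar D_t.$$

For either e ∈ r, we have ey = y and $q:=q_s(e)\in A$. By (7),

$$xy=(xe)y=(1,\,g\,v_s(p(e))^{-1},\,1)\,u_{1q}\,y=\bigl(g\,v_s(p(e))^{-1}\bigr)\cdot\bigl(v_t(q)^{-1}h\bigr).$$

Comparing the two choices of e gives $g\cdot h=(g\,v_s(a)^{-1})\cdot(v_t(b)^{-1}h)$. So the generators of 𝒲 preserve products.

**Tuples with the same product lie in one orbit.** We construct an invariant of shifts. Take a tuple with entries $(i_k,g_k,j_k)$. Its k-th *junction* is $(j,i)=(j_k,i_{k+1})$. Write $s=s_k$ and $t=s_{k+1}$.

Fix a representative $e_r$ of each block $r\in R_t$, choosing the minus symbol in each ± pair. Define the *weight* $(\lambda_k,\mu_k)\in G_s\times G_t$ of the junction by

$$(\lambda_k,\mu_k)=\begin{cases}(f^s_{ij},\,1)&\text{if } i\in A,\\ (1,\,f^t_{ij})&\text{if } j\in A,\\ \bigl(v_s(p(e_i)),\,v_t(q_s(e_i))\bigr)&\text{if } j=\infty,\ i\in R_t,\ q_s(e_i)\ne d.\end{cases}$$

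The first two cases agree on their overlap, by (6). All other junctions are *dead*. A tuple with no dead junction has the *value*

$$(\mu_{k-1}^{-1}\,g_k\,\lambda_k^{-1})_{k=1}^m,\qquad\text{where }\mu_0=\lambda_m=1.$$

We claim that shifts preserve the absence of dead junctions and the 𝒲-orbit of the value.

Consider a shift between (xu,y) and (x,uy) at junction k, with x = (i′,g,j) and y = (i,h,j′). All other junctions are unchanged. On either side, if junction k is not dead, write

$$(g_k\lambda_k^{-1},\ \mu_k^{-1}g_{k+1})=(g\alpha,\ \beta^{-1}h).$$

By (6) and (7), the two sides give the same result in each of the following cases.

| case | junction of (xu,y) | junction of (x,uy) | (α,β) on both sides |
|---|---|---|---|
| $u=u_{ab}$ | (b,i) | (j,a) | $((f^s_{aj})^{-1},f^t_{ib})$ |
| u = e ∈ L, j ≠ ∞, i ∈ A | (j,i) | (j,p(e)) | (1,1) |
| u = e ∈ L, j = ∞, i ∈ A | $(q_s(e),i)$ | (∞,p(e)) | $(v_s(p(e))^{-1},1)$ |
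| u = e ∈ L, j ∈ A, $i\in R_t$ | (j,i) | $(j,r_t(e))$ | $(1,v_t(j))$ |
| u = e ∈ L, j = d, $i\in R_t$ | (d,i) | $(d,r_t(e))$ | both dead |

The remaining case is u = e ∈ L, j = ∞ and $i\in R_t$. Let e′ be the representative of $r_t(e)$.

- The side (xe,y) has junction $(q_s(e),i)$. It is dead if $q_s(e)=d$, and otherwise gives $(\alpha,\beta)=(v_s(p(e))^{-1},v_t(q_s(e)))$.
- The side (x,ey) has junction $(\infty,r_t(e))$. It has the same description with e′ in place of e.

If e = e′, the sides agree. Otherwise, by (∗), either both are dead, or e = [s,t;a,b]⁺ and e′ = [s,t;a,b]⁻. In the latter case the two pairs (α,β) are $(v_s(a)^{-1},v_t(b))\in W_{st}$ and (1,1). The values then lie in one 𝒲-orbit. This proves the claim.

A tuple in $\prod_kG_{s_k}$ has all junctions equal to (1,1), so it is its own value. Lemma 3.2 completes the proof of Theorem 3.1. ∎

### 3.5. ℋ-classes

The Schützenberger group of an ℋ-class is the group of its permutations induced by right multiplications. It acts simply transitively on the class.

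**Lemma 3.3.** *For the band above, let $w=x_1\cdots x_m$ with $x_k\in\bar D_{s_k}$ and $s_k\ne s_{k+1}$. Let Σ and Σ′ be the maximal subgroups containing x₁ and xₘ. Then $H_w=\Sigma w\cap w\Sigma'$, and the Schützenberger group of $H_w$ is isomorphic to*

$$\{h\in\Sigma':wh\in\Sigma w\}\,/\,\{h\in\Sigma':wh=w\}.$$

*Proof.* Elements of Σw are ℒ-related to w, and elements of wΣ′ are ℛ-related to w.

Conversely, let z ℋ w, and let ε be the identity of Σ′. Since wε = w, we have zε = z. Write z = wξ and w = zξ′ for possibly empty words ξ, ξ′. Invariance of type in w = wξξ′ forces ξ to be a word over $U\cup D_{s_m}$. Hence εξε ∈ Σ′ by (3), and z = w(εξε) ∈ wΣ′. Dually, z ∈ Σw.

The numerator is therefore a subgroup of Σ′ acting transitively on $H_w$ by right multiplication. It maps onto the Schützenberger group, and the kernel is the stabiliser of w. ∎

## 4. Proof of Theorem A

We use two classical embedding theorems (see [LS, Chapter IV]).

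- **Higman–Neumann–Neumann.** Every countable group embeds in a two-generator group, with the given generators sent to explicit words. The construction preserves both finite and recursive presentability.
- **Higman.** Every finitely generated recursively presented group embeds in a finitely presented group.

The next lemma is a uniform version of the standard argument for benign subgroups.

**Lemma 4.1.** *There are a two-generator finitely presented group Γ and a finitely generated subgroup K ≤ Γ such that every recursively presented group is isomorphic to K ∩ γ⁻¹Kγ for some γ ∈ Γ.*

*Proof.* Effectively list all recursively enumerable presentations on x₁, x₂, …, and let Q₁, Q₂, … be the groups they define. Their free product is recursively presented, so it embeds effectively in a two-generator recursively presented group K. The multiple HNN extension

$$\langle K,t_1,t_2,\dots\mid t_n^{-1}xt_n=x\ \ (x\in Q_n,\ n\ge1)\rangle$$

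is then recursively presented. By Britton's lemma, $K\cap t_n^{-1}Kt_n=Q_n$ in this group. The two embedding theorems embed it in a two-generator finitely presented group Γ. ∎

The group Γ contains every finitely presented group, so its word problem is undecidable.

Choose F ≤ G with F ≅ F₂, an epimorphism π: F → Γ, and a finitely generated subgroup K̃ ≤ F with π(K̃) = K. Apply Theorem 3.1 with n = 2, G₁ = G₂ = G, and

$$W_{12}=\{(\alpha,\beta)\in F\times F:\pi(\alpha)=\pi(\beta)\},\qquad W_{21}=\{(\kappa,\kappa):\kappa\in\tilde K\}.$$

The first subgroup is Mihailova's fibre product [M]. It is finitely generated, by the pairs (x,x) for x in a basis of F and the pairs (r,1) for the defining relators r of Γ.

Part 1 of Theorem A holds by construction. Write $g^{(s)}$ for the copy of g in $G_s$. For g ∈ F, Theorem 3.1 gives

$$1^{(1)}1^{(2)}=g^{(1)}1^{(2)}\iff(g,1)\in W_{12}\iff\pi(g)=1.$$

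This proves part 2.

For part 3, let γ ∈ Γ, choose c ∈ F with π(c) = γ, and put $w=1^{(2)}c^{(1)}1^{(2)}1^{(1)}$. Let g, h ∈ G. By Theorem 3.1, $g^{(2)}w=wh^{(1)}$ if and only if there are κ, κ′ ∈ K̃ and (α,β) ∈ W₁₂ with

$$1=g\kappa,\qquad c=\kappa^{-1}c\alpha,\qquad 1=\beta^{-1}\kappa',\qquad h=\kappa'^{-1}.$$

Equivalently, g, h ∈ K̃ and γ⁻¹π(g)γ = π(h). By Lemma 3.3, the Schützenberger group of $H_w$ is

$$\{h\in\tilde K:\pi(h)\in\gamma^{-1}K\gamma\}\,/\,(\tilde K\cap\ker\pi)\;\cong\;K\cap\gamma^{-1}K\gamma.$$

Lemma 4.1 now gives part 3.

For the converse statement, let E be finite and w ∈ IG(E). Since IG(E) is finitely presented, equality of words is recursively enumerable. So we can enumerate, with repetitions allowed, the possibly empty words u₁, u₂, … with $wu_i\,\mathcal H\,w$.

By Green's lemma, these words induce exactly the elements of the Schützenberger group of $H_w$. Since that group acts simply transitively, its multiplication table gives the presentation

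$$\langle x_1,x_2,\dots\mid x_ix_j=x_k\ \text{ whenever }wu_iu_j=wu_k\rangle.$$

The relations are recursively enumerable. ∎

## 5. Proofs of Theorem C and Corollary D

**From double cosets to the word problem.** Let G be finitely presented, and let H, K ≤ G be finitely generated. Apply Theorem 3.1 with

$$G_1=G,\qquad G_2=\{\varepsilon\},\qquad W_{21}=\{\varepsilon\}\times H,\qquad W_{12}=K\times\{\varepsilon\}.$$

Call the resulting band B(G;H,K). Its free idempotent generated semigroup has trivial maximal subgroups outside D̄₁, and

$$\varepsilon g\varepsilon=\varepsilon g'\varepsilon\iff g'\in HgK.\tag{8}$$

The construction is effective. So DC(𝒞) reduces to WP(𝒞), and (a) implies (b) in part 2.

**WP(𝒞) reduces to DC(𝒞).** Apply Fact 2 to the two words. Answer "no" if their sequences of 𝒟-classes differ, their outer indices differ, or some $C_k$ is empty.

Otherwise, work in the group $\prod_{k=1}^m(G_k\times G_k)\in\mathcal C$, with coordinates $(\beta_0,\alpha_1,\beta_1,\dots,\beta_{m-1},\alpha_m)$. The words are equal exactly when the following two sets intersect:

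$$Y=\{1\}\times C_1\times\dots\times C_{m-1}\times\{1\},\qquad Z=\prod_{k=1}^m\{(\beta,\,a_k^{-1}\beta b_k):\beta\in G_k\}.$$

The k-th factor of Z is a right coset of $\{(\beta,a_k^{-1}\beta a_k):\beta\in G_k\}$. So we can compute finitely generated subgroups H, K and elements y, z with Y = Hy and Z = Kz. These cosets meet if and only if yz⁻¹ ∈ HK. This proves part 1.

**(b) implies (a).** For a band, every regular 𝒟-class of IG(B) is a subsemigroup. Hence consecutive 𝒟-classes in Fact 2 are distinct, and under the hypothesis of (a), one of $G_k,G_{k+1}$ is trivial for each k.

Every non-empty $C_k$ is therefore a product $C'_k\times C''_k$ of cosets of finitely generated subgroups. So (4) splits into the independent conditions

$$b_k\in(C''_{k-1})^{-1}\,a_k\,C'_k\quad(1\le k\le m),\qquad\text{where }C''_0=C'_m=\{1\}.\tag{9}$$

For fixed B, only finitely many cosets occur. Each condition is thus decidable by (b). ∎

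**Proof of Corollary D.** If a member of 𝒞 contains F₂, apply Theorem A.

In a virtually polycyclic group, the product of two subgroups is closed in the profinite topology, by Lennox and Wilson [LW]. To decide whether g ∈ HK, search in parallel for a derivation of an equality g = hk and for a finite quotient separating g from HK. Exactly one search succeeds. Virtually polycyclic groups are finitely presented and closed under finite direct products, so Theorem C(1) gives decidability of the word problem. ∎

## 6. Metabelian groups and Theorem B

**Theorem 6.1.** *There are a finitely presented metabelian group G and fixed finitely generated subgroups H, K ≤ G such that membership in HK is undecidable. Equivalently, it is undecidable for g ∈ G whether H ∩ gK is empty.*

*Proof.* By the Davis–Putnam–Robinson–Matiyasevich theorem [Ma], there is P ∈ ℤ[X₁,…,Xₖ] for which the set

$$S=\{a_1:a\in\mathbb Z^k,\ P(a)=0\}$$

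is undecidable. Put Λ = ℤᵏ. Let V be the additive group of integer polynomials in X₁, …, Xₖ of total degree at most deg P. It is free abelian of finite rank. Let V₀ = {f ∈ V : f(0) = 0}.

Form the abelian group

$$N=\Bigl(\bigoplus_{a\in\Lambda}V\Bigr)\oplus\mathbb Z[z,z^{-1}],$$

and write [a,f] for the copy of f in the summand indexed by a. Let Λ × Λ act on N by

$$(b,c)\cdot[a,f(X)]=[a+b,\,f(X+c)],\qquad (b,c)\cdot z^n=z^{n+b_1}.$$

The group G₀ = N ⋊ (Λ × Λ) is metabelian. It is generated by Λ × Λ, [0,V] and z⁰, so it is finitely generated.

Let H be generated by [0,P] + z⁰ and the diagonal subgroup {(a,a) : a ∈ Λ}. Let K be generated by [0,V₀] and Λ × {0}. Both are finitely generated, and

$$H\cap N=\sum_{a\in\Lambda}\mathbb Z\,\bigl([a,P(X+a)]+z^{a_1}\bigr),\qquad K\cap N=\bigoplus_{a\in\Lambda}V_0.$$

The images of H and K in Λ × Λ intersect trivially. Hence

$$HK\cap N=(H\cap N)+(K\cap N).$$

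The constant term of P(X+a) is P(a). Therefore zⁿ ∈ HK if and only if there is a finitely supported family of integers $(c_a)_{a\in\Lambda}$ with

$$c_aP(a)=0\ \text{ for all }a,\qquad\text{and}\qquad\sum_ac_az^{a_1}=z^n.$$

If such a family exists, then $c_a\ne0$ for some a with a₁ = n. For this a we have P(a) = 0, so n ∈ S. Conversely, if P(a) = 0 and a₁ = n, take $c_a=1$ and all other coefficients zero.

Thus zⁿ ∈ HK if and only if n ∈ S. A word for zⁿ is computable from n, so membership in HK is undecidable.

Finally, every finitely generated metabelian group embeds in a finitely presented metabelian group, by Baumslag [B] and Remeslennikov [Re]. Take G to be such a group containing G₀. ∎

**Proof of Theorem B.** Let B = B(G;H,K), with G, H, K from Theorem 6.1. By (8), IG(B) has undecidable word problem. By Theorem 3.1, its regular ℋ-classes are copies of G in D̄₁ and singletons elsewhere.

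Let w be non-regular. By §3.3, we can write $w=x_1\cdots x_m$ as in Lemma 3.3, with m ≥ 2. No product of two or more consecutive factors is regular. By that lemma, any element of $H_w$ has the form gw = wh with g ∈ Σ and h ∈ Σ′.

The three factorisations

$$x_1\cdots x_m,\qquad (gx_1)x_2\cdots x_m,\qquad x_1\cdots x_{m-1}(x_mh)$$

have the same row and column indices. So every comparison between them in Fact 2 uses the same sets $C_k$, and splits as in (9).

Compare gw with w. The condition for k = 1 holds because it also occurs in the true equality gw = wh. The conditions for k ≥ 2 hold because they also occur in w = w. Hence gw = w, and $H_w=\{w\}$. ∎

## References

[B] G. Baumslag, *Subgroups of finitely presented metabelian groups*, J. Austral. Math. Soc. 16 (1973).

[D1] I. Dolinka, *Free idempotent generated semigroups: the word problem and structure via gain graphs*, Israel J. Math. (2021); arXiv:2003.10568.

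[D2] I. Dolinka, *Elaborating the word problem for free idempotent-generated semigroups over the full transformation monoid*, arXiv:2202.03280.

[DGR] I. Dolinka, R. D. Gray, N. Ruškuc, *On regularity and the word problem for free idempotent generated semigroups*, Proc. London Math. Soc. 114 (2017); arXiv:1412.5167.

[DR] I. Dolinka, N. Ruškuc, *Every group is a maximal subgroup of the free idempotent generated semigroup over a band*, Internat. J. Algebra Comput. 23 (2013); arXiv:1301.1225.

[Do] R. Dong, *Subgroup and Coset Intersection in abelian-by-cyclic groups*, arXiv:2309.08811.

[GR] R. Gray, N. Ruškuc, *On maximal subgroups of free idempotent generated semigroups*, Israel J. Math. 189 (2012); arXiv:0909.5630.

[LS] R. C. Lyndon, P. E. Schupp, *Combinatorial Group Theory*, Springer, 1977.

[LW] J. C. Lennox, J. S. Wilson, *On products of subgroups in polycyclic groups*, Arch. Math. 33 (1979).

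[M] K. A. Mihailova, *The occurrence problem for direct products of groups*, Dokl. Akad. Nauk SSSR 119 (1958).

[Ma] Yu. V. Matiyasevich, *Hilbert's Tenth Problem*, MIT Press, 1993.

[Re] V. N. Remeslennikov, *On finitely presented groups*, Proc. Fourth All-Union Symposium on the Theory of Groups, Novosibirsk, 1973.

[Ro] N. S. Romanovskii, *Some algorithmic problems for solvable groups*, Algebra i Logika 13 (1974).

[YDG] Yang Dandan, I. Dolinka, V. Gould, *A group-theoretical interpretation of the word problem for free idempotent generated semigroups*, Adv. Math. 345 (2019); arXiv:1802.02420.
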